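\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Every algebra has a Kazhdan--Lusztig theory]{Every finite-dimensional algebra has an associated Kazhdan--Lusztig theory}
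\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S37, 16G10. Secondary 16E05, 16W70.}
\keywords{Quasihereditary algebras, Koszul algebras, Kazhdan--Lusztig theories, tilting modules}

\begin{abstract}
By a theorem of Auslander, Dlab and Ringel, each finite-dimensional algebra $A$ is an idempotent subalgebra of a quasihereditary algebra. We show that the quasihereditary algebra can be chosen to have a Kazhdan--Lusztig theory in the sense of Cline, Parshall and Scott, and a standard Koszul, balanced associated graded algebra. The construction is explicit, works over any field, and retains Auslander's bound on the global dimension. It follows that the idempotent subalgebras of finite-dimensional Koszul algebras are exactly the algebras admitting a positive grading.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Highest weight categories, and the quasihereditary algebras which describe them, were abstracted from Lie theory by Cline, Parshall and Scott \cite{CPS88}. The best behaved examples have much more structure than the axioms require. In a regular block of category $\mathcal{O}$, the extensions between standard and simple modules obey a parity rule, which is a form of the Kazhdan--Lusztig conjecture. A highest weight category with this property is said to have a \emph{Kazhdan--Lusztig theory} (\cite{CPS93}, \cite{CPS94}). Such a block is also Koszul \cite{BGS}, and its standard modules have linear projective resolutions and linear tilting coresolutions. These features led to the classes of \emph{standard Koszul} algebras \cite{ADL} and \emph{balanced} algebras \cite{Maz}.

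The axioms of a highest weight category place no restriction on idempotent subalgebras. For an algebra $A$ of Loewy length $m$, Auslander \cite{Aus} proved that
\[
\tilde{R}_A=\End_A\Big(\bigoplus_{j=1}^m A/\Rad^j A\Big)\op
\]
has global dimension at most $m$ and has $A$ as an idempotent subalgebra. Dlab and Ringel \cite{DR89} proved that $\tilde{R}_A$ is quasihereditary. Conde \cite{Conde} called its basic algebra the \emph{ADR algebra} of $A$, and showed that it is \emph{ultra strongly quasihereditary}, meaning that:
\begin{enumerate}
\item[(A1)] the radical of a standard module is standard or zero;
\item[(A2)] the injective hull of a simple standard module has a filtration by standard modules.
\end{enumerate}
Ringel duals of such algebras are described in \cite{CE} and \cite{Cou}. Iyama \cite{Iy} found a different quasihereditary algebra having $A$ as an idempotent subalgebra, and \cite{Xi} surveys the subject.

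It is natural to ask which algebras $A$ remain when the highest weight category is required to have the finer properties of category $\mathcal{O}$. Parity and linearity constrain every term of a resolution, whereas the relations of $A$, and its higher syzygies, can be arbitrarily far from linear. Our main result is that nothing is lost. It combines Theorems \ref{thm:usq}, \ref{thm:koszul}, \ref{thm:balanced} and \ref{thm:KL}. Here $\gr$ refers to the radical filtration.

\begin{thma}
Let $A$ be a basic finite-dimensional algebra over a field, with $n$ simple modules and Loewy length $m$. There is an algebra $\Gamma_A$, with $nm(m+1)/2$ simple modules, and an idempotent $\xi\in\Gamma_A$, such that $\xi\Gamma_A\xi\cong A$ and:
\begin{enumerate}
\item $\Gamma_A$ is ultra strongly quasihereditary, and $\gldim\Gamma_A\le m$;
\item $\Gamma_A$ has a Kazhdan--Lusztig theory;
\item $\gr\Gamma_A\cong\Gamma_{\gr A}$ is Koszul, standard Koszul and balanced, and has the same Yoneda algebra as $\Gamma_A$.
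\end{enumerate}
\end{thma}

The construction applies to other filtrations of $A$ as well. For the filtration defined by a positive grading, not necessarily generated in degree one, $\Gamma_A$ is itself Koszul. Hence \emph{a basic algebra is an idempotent subalgebra of a finite-dimensional Koszul algebra if and only if it admits a positive grading} (Corollary \ref{cor:corner}).

The algebra $\Gamma_A$ is a subalgebra of the endomorphism algebra of a generator, but it is usually not the whole of it. This cannot be avoided: Example \ref{ex:triangle} exhibits an algebra for which no generator has an endomorphism algebra with a Kazhdan--Lusztig theory. In particular, neither the ADR algebra nor Iyama's algebra can be used to prove the theorem.

Two earlier ideas enter the construction. The first is to keep only those maps between the modules $A/\Rad^jA$ which are prescribed by the filtration, as is done in \cite{KL} and \cite{Cou}. The second is that the multiplication table of an augmented algebra is an inhomogeneous Koszul presentation, with the bar construction as its dual (see \cite[Chapter 5]{PP}). We homogenise this presentation by taking several copies of each module $A/\Rad^jA$ and restricting the maps between different copies. The restriction is chosen so that the result is finite-dimensional, still contains $A$, and makes sense when $A$ has no grading.

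The paper is organised as follows. Section \ref{sec:prelim} defines $\Gamma_A$ and recalls the notions used above. We determine the standard modules in Section \ref{sec:standard}, and verify (A1) and (A2) in Section \ref{sec:usq}. Sections \ref{sec:linear} and \ref{sec:tilting} deal with graded $A$, and construct the linear projective resolutions and the linear tilting coresolutions. In Section \ref{sec:KL} we return to arbitrary $A$ and establish the Kazhdan--Lusztig theory. Section \ref{sec:examples} gives two examples which mark the limits of the theorem.

\section{Preliminaries}
\label{sec:prelim}

We fix a field $K$. Algebras and modules are finite-dimensional over $K$, and modules are left modules unless we say otherwise. We write $D=\Hom_K(-,K)$. A \emph{positive grading} of an algebra $C$ is a grading $C=\bigoplus_{q\ge0}C_q$ in which $C_0$ is semisimple.

\subsection{The algebra \texorpdfstring{$\Gamma_A$}{Gamma}}
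\label{subsec:def}

Let $A$ be a basic algebra, with a complete set $\varepsilon_1,\dots,\varepsilon_n$ of primitive orthogonal idempotents. Fix a chain of ideals
\[
A=J_0\supseteq J_1\supseteq\dots\supseteq J_m=0,\qquad J_1=\Rad A,\qquad J_vJ_w\subseteq J_{v+w},
\]
where $J_w=0$ for $w\ge m$. Put $\gr_wA=J_w/J_{w+1}$ and $S=\gr_0A$. The theorem in the introduction is the case $J_w=\Rad^wA$. We say that we are in the \emph{graded case} if $A$ is positively graded, $\varepsilon_i\in A_0$, and $J_w=A_{\ge w}$. The algebra $\gr A$ is always given the filtration defined by its grading.

Consider the set
\[
X=\{(d,j)\in\mathbb{Z}^2:\ d\ge0,\ j\ge1,\ d+j\le m\}.
\]
For $x=(d_x,j_x)\in X$ we call $d_x$ the \emph{column} and $h_x=d_x+j_x$ the \emph{height} of $x$. Set $x^{\pm}=(d_x,j_x\pm1)$. An element or a module labelled by a pair outside $X$ is understood to be zero. Define
\[
\gamma(d,d')=\begin{cases}0&\text{if }d\le d',\\ d-d'+1&\text{if }d>d',\end{cases}
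\qquad
\alpha(x,y)=\max\{j_y-j_x,\ \gamma(d_x,d_y)\}.
\]
If $d>d''$, then for any $d'$ we have $d>d'$ or $d'>d''$. From this we see that $\gamma(d,d'')\le\gamma(d,d')+\gamma(d',d'')$ for all $d,d',d''$. Therefore
\begin{equation}
\label{eq:triangle}
\alpha(x,x)=0,\qquad 0\le\alpha(x,z)\le\alpha(x,y)+\alpha(y,z).
\end{equation}

\begin{defi}
\label{defi:gamma}
The algebra $\Gamma=\Gamma_A$ is
\[
\Gamma=\bigoplus_{x,y\in X}\Gamma_{xy},\qquad \Gamma_{xy}=(J_{\alpha(x,y)}+J_{j_y})/J_{j_y},
\]
with the matrix multiplication $\Gamma_{xy}\times\Gamma_{yz}\to\Gamma_{xz}$ induced by the product of $A$.
\end{defi}

The multiplication is well defined by \eqref{eq:triangle} and the inclusion $J_{j_y}J_{\alpha(y,z)}\subseteq J_{j_z}$. Let $e_x$ be the identity of $\Gamma_{xx}=A/J_{j_x}$. For $\xi=e_{(0,m)}$ we have
\[
\xi\Gamma\xi=A,\qquad \xi\Gamma=\bigoplus_{x\in X}A/J_{j_x},
\]
and right multiplication embeds $\Gamma$ in $\End_A(\xi\Gamma)\op$.

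Call an integer $w$ \emph{admissible} for $(x,y)$ if $\alpha(x,y)\le w<j_y$. The images of the ideals $J_w$, with $w$ admissible, form a chain of subspaces of $\Gamma_{xy}$ whose factors are the corresponding spaces $\gr_wA$. We attach to $w$ the two numbers
\[
\mu=\mu_{xy}(w)=w+d_y-d_x,\qquad \nu=\nu_{xy}(w)=w+j_x-j_y .
\]
They satisfy $\mu-\nu=h_y-h_x$. They are also additive, that is, $\mu_{xy}(w)+\mu_{yz}(w')=\mu_{xz}(w+w')$, and similarly for $\nu$.

\begin{lem}
\label{lem:adm}
An integer $w$ is admissible for $(x,y)$ if and only if $w\ge0$, $0\le\nu<j_x$, and either $\mu>0$ or $\mu=w=0$.
\end{lem}

\begin{proof}
The inequalities $j_y-j_x\le w<j_y$ say that $0\le\nu<j_x$. Let $w\ge0$. If $d_x>d_y$, then $w\ge\gamma(d_x,d_y)$ means $\mu>0$, and $\mu=w=0$ is impossible. If $d_x\le d_y$, then $\gamma(d_x,d_y)=0$ and $\mu\ge w$, so both $w\ge\gamma(d_x,d_y)$ and the condition on $\mu$ hold automatically.
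\end{proof}

For $q\ge0$, let $I^q$ be the subspace of $\Gamma$ whose $(x,y)$-component is the sum of the images of the $J_w$, taken over the admissible $w$ with $\mu\ge q$. Define $F^q$ in the same way, using the condition $\mu+\nu\ge q$. Additivity gives $I^pI^q\subseteq I^{p+q}$ and $F^pF^q\subseteq F^{p+q}$. As $I^0=F^0=\Gamma$, these are two finite chains of ideals. We write $\gr\Gamma$ for the graded algebra associated with the chain $F^q$.

In the graded case, $\Gamma_{xy}$ is the direct sum of the spaces $A_w$ with $w$ admissible. Then $\Gamma$ is bigraded by $(\mu,\nu)$, and we regard it as a graded algebra using the total degree $\mu+\nu$. Note that $A_w\subseteq\xi\Gamma\xi$ has degree $2w$.

\begin{lem}
\label{lem:gr}
We have $F^1=\Rad\Gamma$ and $\Gamma/F^1=\prod_{x\in X}S$. There is an isomorphism of graded algebras $\gr\Gamma_A\cong\Gamma_{\gr A}$.
\end{lem}

\begin{proof}
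The number $\mu+\nu$ increases strictly with $w$. So the $(x,y)$-component of $F^q/F^{q+1}$ is $\gr_wA$ if there is an admissible $w$ with $\mu+\nu=q$, and is zero otherwise. The product of two such components is given by the product in $\gr A$ when the sum of the two indices is admissible, and vanishes when it is not. This is the description of $\Gamma_{\gr A}$. By Lemma \ref{lem:adm}, $\mu+\nu=0$ forces $w=0$ and $x=y$. Thus the nilpotent ideal $F^1$ has the semisimple quotient $\prod_xS$.
\end{proof}

It follows that $\Gamma$ is basic, and that the classes $e_{i,x}$ of $\varepsilon_i$ in $\Gamma_{xx}$ form a complete set of primitive orthogonal idempotents. The simple $\Gamma$-modules are labelled by
\[
\Lambda=\{1,\dots,n\}\times X.
\]
We denote the simple, projective and injective modules with label $(i,x)$ by $L(i,x)$, $P(i,x)$ and $Q(i,x)$. Omitting the index $i$ means taking the direct sum over $i$. For instance, $P(x)=\Gamma e_x$.

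\subsection{Quasihereditary algebras}
\label{subsec:qh}

Let $C$ be an algebra whose simple modules are labelled by a poset $(\Phi,\unlhd)$. It is \emph{quasihereditary} if every $P(\lambda)$ has a nonzero quotient $\Delta(\lambda)$ such that:
\begin{enumerate}
\item the composition factors $L(\kappa)$ of $\Rad\Delta(\lambda)$ satisfy $\kappa\lhd\lambda$;
\item the kernel of $P(\lambda)\to\Delta(\lambda)$ is filtered by modules $\Delta(\kappa)$ with $\kappa\rhd\lambda$.
\end{enumerate}
The \emph{standard module} $\Delta(\lambda)$ is then the largest quotient of $P(\lambda)$ whose composition factors have labels $\kappa\unlhd\lambda$. The algebra $C\op$ is quasihereditary for the same order. We write $\Delta^\circ(\lambda)$ for the standard right modules, and $\nabla(\lambda)=D\Delta^\circ(\lambda)$ for the \emph{costandard modules}.

Let $\F(\Delta)$ and $\F(\nabla)$ be the categories of modules filtered by standard and by costandard modules. We shall use the following fact (see \cite{Rin}, \cite{DR92}):
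\begin{equation}
\label{eq:FDelta}
M\in\F(\Delta)\iff \Ext^1_C(M,\nabla(\lambda))=0\text{ for all }\lambda\in\Phi .
\end{equation}
The modules in $\F(\Delta)\cap\F(\nabla)$ are the \emph{tilting modules}. By \cite{Rin}, for each $\lambda$ there is a unique indecomposable tilting module $T(\lambda)$ in which $L(\lambda)$ occurs once and all other composition factors have smaller labels. The \emph{Ringel dual} of $C$ is $\End_C(T)\op$, where $T=\bigoplus_\lambda T(\lambda)$.

\subsection{Kazhdan--Lusztig theories and linear resolutions}
\label{subsec:KL}

Following \cite{CPS93} and \cite{CPS94}, a quasihereditary algebra $C$ has a \emph{Kazhdan--Lusztig theory} with respect to a function $\ell:\Phi\to\mathbb{Z}$ if
\[
\Ext^q_C(\Delta(\lambda),L(\kappa))=0=\Ext^q_C(L(\kappa),\nabla(\lambda))
\]
whenever $q\not\equiv\ell(\kappa)-\ell(\lambda)\pmod 2$. No grading is involved in this definition. The \emph{Yoneda algebra} of $C$ is $\Ext^*_C(C/\Rad C,C/\Rad C)$.

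Suppose now that $C$ is positively graded. The shifts of a graded module are given by $M\sh{q}_r=M_{r-q}$. A graded projective resolution is \emph{linear} if its $q$th term is generated in degree $q$, for all $q\ge0$. A linear resolution is minimal. The algebra $C$ is \emph{Koszul} if $C_0$ has a linear resolution. In that case $C$ is generated by $C_0$ and $C_1$, and $C\op$ is also Koszul \cite[Section 2]{BGS}.

If $C$ is moreover quasihereditary, we grade $\Delta(\lambda)$, $\Delta^\circ(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ so that the composition factor with label $\lambda$ lies in degree $0$. We call $C$ \emph{standard Koszul} if all the modules $\Delta(\lambda)$ and $\Delta^\circ(\lambda)$ have linear resolutions. We call $C$ \emph{balanced} if for every $\lambda$ there are finite exact sequences of graded modules
\[
0\to\Delta(\lambda)\to T^0\to T^1\to\cdots,\qquad \cdots\to T_1\to T_0\to\nabla(\lambda)\to0,
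\]
with $T^q\in\add T\sh{-q}$ and $T_q\in\add T\sh{q}$.

\section{The standard modules}
\label{sec:standard}

Order the set $\Lambda$ by
\[
(i,x)\lhd(k,y)\iff h_x>h_y .
\]
The standard $\Gamma$-modules will be the indecomposable projective modules over $U=\Gamma/I^1$. By Lemma \ref{lem:adm}, the $(x,y)$-component of $U$ is $S$ if $d_x=d_y$ and $j_x\ge j_y$, and is zero otherwise. So $U$ is a product of triangular matrix algebras over $S$, one for each column. Set
\[
\Delta(i,y)=Ue_{i,y}.
\]
Since $S$ is a product of division algebras, $\Delta(i,y)$ is uniserial. Its composition factors, starting from the top, are $L(i,(d_y,j))$ for $j=j_y,\dots,m-d_y$. Moreover,
\begin{equation}
\label{eq:rad}
\Rad\Delta(i,y)\cong\Delta(i,y^+).
\end{equation}

\begin{lem}
\label{lem:layers}
For $q\ge1$ and $(i,y)\in\Lambda$ we have
\[
I^qe_{i,y}/I^{q+1}e_{i,y}\ \cong\bigoplus_{\substack{z\in X\\ h_z=h_y-q,\ j_z\le j_y}}\Delta(z)\otimes_S(\gr_{j_y-j_z}A)\varepsilon_i .
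\]
\end{lem}

\begin{proof}
The left hand side is a $U$-module, so it is the direct sum of its parts supported on the different columns. Fix a column $d$. For $x$ in this column, the equation $\mu_{xy}(w)=q$ has the solution $w=q+d-d_y$, which does not depend on $j_x$. By Lemma \ref{lem:adm}, this $w$ is admissible for $(x,y)$ exactly when $0\le w<j_y$ and $j_x\ge j_y-w$.

The column therefore contributes only if $0\le w<j_y$. In that case $z=(d,j_y-w)$ is the element of $X$ of height $h_y-q$ in the column, and $j_z\le j_y$. Every $z$ on the right hand side arises in this way. The component at $x$ is $(\gr_wA)\varepsilon_i$ if $j_x\ge j_z$, and zero otherwise, and the entries of $U$ act by left multiplication by $S$. This module is $\Delta(z)\otimes_S(\gr_wA)\varepsilon_i$.
\end{proof}

\begin{prop}
\label{prop:qh}
The algebra $\Gamma$ is quasihereditary with respect to $(\Lambda,\unlhd)$, and its standard modules are the modules $\Delta(i,y)$.
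\end{prop}

\begin{proof}
The composition factors of $\Rad\Delta(i,y)$ have labels of height greater than $h_y$. The kernel of $P(i,y)\to\Delta(i,y)$ is $I^1e_{i,y}$. As $S$ is semisimple, Lemma \ref{lem:layers} shows that this kernel is filtered by modules $\Delta(k,z)$ with $h_z<h_y$. These are the two conditions in Subsection \ref{subsec:qh}.
\end{proof}

\section{The algebra \texorpdfstring{$\Gamma_A$}{Gamma} is ultra strongly quasihereditary}
\label{sec:usq}

For $x\in X$ with $j_x>1$, let $t_x$ be the class of $1$ in $\Gamma_{x,x^-}=A/J_{j_x-1}$. For $j_x=1$ put $t_x=0$. In the graded case $t_x$ has bidegree $(\mu,\nu)=(0,1)$.

\begin{lem}
\label{lem:right}
There are exact sequences of right $\Gamma$-modules
\begin{equation}
\label{eq:right}
0\longrightarrow e_{x^-}\Gamma\xrightarrow{\ t_x\ }e_x\Gamma\longrightarrow\Delta^\circ(x)\longrightarrow0 .
\end{equation}
The space $\Delta^\circ(x)e_y$ is $\gr_{j_y-j_x}A$ if $j_y-j_x$ is admissible for $(x,y)$, and is zero otherwise.
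\end{lem}

\begin{proof}
We have $\alpha(x^-,y)=\max\{\alpha(x,y),\,j_y-j_x+1\}$, and left multiplication by $t_x$ is the inclusion $\Gamma_{x^-,y}\subseteq\Gamma_{xy}$ of subspaces of $A/J_{j_y}$. So this map is injective, and its cokernel has the components in the statement. This remains true for $j_x=1$, since then no integer other than $j_y-1$ can be admissible.

For $w=j_y-j_x$ we have $\nu=0$ and $\mu=h_y-h_x$. By Lemma \ref{lem:adm}, this $w$ can be admissible only if $y=x$ or $h_y>h_x$. Hence the composition factors of $e_{i,x}\Gamma/t_xe_{i,x^-}\Gamma$ have labels $\unlhd(i,x)$. We have factored out either zero or a projective module with label $(i,x^-)\rhd(i,x)$, so this is the largest such quotient. It is therefore $\Delta^\circ(i,x)$.
\end{proof}

\begin{cor}
\label{cor:crit}
A $\Gamma$-module $M$ lies in $\F(\Delta)$ if and only if $t_x:e_{x^-}M\to e_xM$ is injective for all $x\in X$.
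\end{cor}

\begin{proof}
The dual of \eqref{eq:right} is an injective coresolution of $\nabla(x)$. It shows that $\Ext^1_\Gamma(M,\nabla(x))$ is the cokernel of $D(e_xM)\to D(e_{x^-}M)$. Now apply \eqref{eq:FDelta}.
\end{proof}

\begin{thm}
\label{thm:usq}
The algebra $\Gamma$ is ultra strongly quasihereditary.
\end{thm}

\begin{proof}
Axiom (A1) is \eqref{eq:rad}. The module $\Delta(i,u)$ is simple exactly when $h_u=m$. For such $u$ and any $x\in X$ we have $j_x-j_u\le d_u-d_x\le\gamma(d_u,d_x)$, and hence
\begin{equation}
\label{eq:top}
\alpha(u,x)=\gamma(d_u,d_x).
\end{equation}
This number does not depend on $j_x$. So right multiplication by $t_x$ maps $\Gamma_{ux}$ onto $\Gamma_{u,x^-}$. By Corollary \ref{cor:crit}, the module $Q(u)=D(e_u\Gamma)$ and its summands lie in $\F(\Delta)$. This is (A2).
\end{proof}

\section{Linear resolutions}
\label{sec:linear}

In this section and the next we are in the graded case. Thus $S=A_0$, and we set $A_w=0$ for $w<0$. We identify $U$ with the subalgebra of $\Gamma$ on which $\mu=0$. Let $B$ be the subalgebra on which $\nu=0$. By Lemma \ref{lem:adm},
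\begin{equation}
\label{eq:B}
e_zBe_y=\begin{cases}A_{j_y-j_z}&\text{if }h_z<h_y\text{ or }z=y,\\ 0&\text{otherwise},\end{cases}
\end{equation}
and this space lies in degree $h_y-h_z$. In particular, a homogeneous element of $A$ of any degree can occur in degree one of $B$. The first lemma says that $B$ plays the role of an exact Borel subalgebra, in the sense of K\"onig \cite{Koe}.

\begin{lem}
\label{lem:borel}
Multiplication induces an isomorphism $U\otimes_{\Gamma_0}B\to\Gamma$. Consequently $\Gamma$ is projective as a right $B$-module, and $\Gamma\otimes_B\Gamma_0e_y\cong\Delta(y)$.
\end{lem}

\begin{proof}
The $(x,y)$-component of $U\otimes_{\Gamma_0}B$ is the direct sum of the spaces $e_zBe_y$, over the $z\in X$ with $d_z=d_x$ and $j_z\le j_x$. Put $w=j_y-j_z$. Then $\nu_{xy}(w)=j_x-j_z$ runs through $0,\dots,j_x-1$, while $\nu_{zy}(w)=0$ and $\mu_{zy}(w)=\mu_{xy}(w)$. By Lemma \ref{lem:adm}, $w$ is admissible for $(z,y)$ if and only if it is admissible for $(x,y)$. When it is, multiplication maps $e_zBe_y=A_w$ identically onto the summand $A_w$ of $\Gamma_{xy}$. This proves the first assertion. The others follow, since $\Gamma_0$ is semisimple and $\Gamma B_{>0}=UB_{>0}=I^1$.
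\end{proof}

We shall resolve the simple $B$-modules inside a family which is closed under syzygies. By a \emph{weighted $A$-module} we mean an $A$-module $V=\bigoplus_jV^j$ with $A_wV^j\subseteq V^{j-w}$ and $V^j=0$ for $j\le0$. Suppose that $0\le h\le m$ and that $V^j=0$ for $j>h$. Define a graded $B$-module $N(V,h)$ by
\[
e_zN(V,h)=\begin{cases}V^{j_z}&\text{if }h_z\le h,\\ 0&\text{if }h_z>h,\end{cases}
\]
where the component at $z$ is placed in degree $h-h_z$, and the spaces \eqref{eq:B} act through $A$. This is a module because the action of $B$ never increases the height.

Given $V$, define another weighted module $V'$ by
\[
V'^{\,j}=\Ker\Big(\bigoplus_{w\ge0}A_w\otimes_SV^{j+w}\longrightarrow V^j\Big),\qquad j\ge1.
\]
Here the map is multiplication, and $A$ acts on the first tensor factor, any product of weight at most $0$ being set to zero. The summand with $w=0$ is mapped isomorphically onto $V^j$. Hence, as $S$-modules,
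\begin{equation}
\label{eq:bar}
V'^{\,j}\cong\bigoplus_{w\ge1}A_w\otimes_SV^{j+w}.
\end{equation}
If $V^j=0$ for $j>h$, it follows that $V'^{\,j}=0$ for $j>h-1$.

\begin{lem}
\label{lem:syz}
For $h\ge1$ there is an exact sequence of graded $B$-modules
\[
0\longrightarrow N(V',h-1)\sh{1}\longrightarrow\bigoplus_{h_z=h}Be_z\otimes_SV^{j_z}\longrightarrow N(V,h)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $P$ be the middle term, and map it to $N(V,h)$ by multiplication. The elements of $X$ of height $h$ are the pairs $(h-j,j)$ with $1\le j\le h$, so each nonzero $V^j$ is used exactly once. We compute $e_xP$ from \eqref{eq:B}.

If $h_x>h$, then $e_xP=0$. If $h_x=h$, then $e_xP=V^{j_x}$ and the map is the identity. If $h_x<h$, then
\[
e_xP=\bigoplus_{j=1}^hA_{j-j_x}\otimes_SV^j=\bigoplus_{w\ge0}A_w\otimes_SV^{j_x+w},
\]
and the map is surjective with kernel $V'^{\,j_x}$. This kernel lies in degree $h-h_x$, and $B$ acts on these kernels by left multiplication on the first factor. So the kernel of $P\to N(V,h)$ is $N(V',h-1)\sh{1}$.
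\end{proof}

For $z,y\in X$ with $q=h_y-h_z\ge1$, put
\begin{equation}
\label{eq:W}
W_{zy}=\bigoplus A_{w_q}\otimes_S\dots\otimes_SA_{w_1},
\end{equation}
where the sum is over the sequences of integers satisfying
\[
w_1+\dots+w_q=j_y-j_z,\qquad w_1\ge\max\{0,1-d_y\},\qquad w_2,\dots,w_q\ge1 .
\]

\begin{prop}
\label{prop:B}
The algebra $B$ is Koszul. For $q\ge1$, the $q$th term of the linear resolution of $\Gamma_0e_y$ is
\[
\bigoplus_{h_z=h_y-q}(Be_z\otimes_SW_{zy})\sh{q}.
\]
\end{prop}

\begin{proof}
Let $V$ be the weighted module with $V^j=A_{j_y-j}$ for $1\le j<h_y$, and with $V^j=0$ otherwise. By \eqref{eq:B}, the kernel of $Be_y\to\Gamma_0e_y$ is $N(V,h_y-1)\sh{1}$. Repeated use of Lemma \ref{lem:syz} gives a linear resolution. It stops because every module of the form $N(-,0)$ is zero.

The summand $A_{w_1}$ of $V$ has weight $j_y-w_1$, and the condition $j_y-w_1<h_y$ means $w_1\ge1-d_y$. Applying \eqref{eq:bar} a further $q-1$ times gives the formula for the $q$th term.
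\end{proof}

\begin{thm}
\label{thm:koszul}
In the graded case, $\Gamma$ is standard Koszul and Koszul, and $\gldim\Gamma\le m$. For $q\ge1$, the $q$th term of the linear resolution of $\Delta(y)$ is
\begin{equation}
\label{eq:res}
\bigoplus_{h_z=h_y-q}(P(z)\otimes_SW_{zy})\sh{q}.
\end{equation}
\end{thm}

\begin{proof}
Apply $\Gamma\otimes_B-$ to the resolution in Proposition \ref{prop:B}. By Lemma \ref{lem:borel}, the result is a linear resolution of $\Delta(y)$ with the terms \eqref{eq:res}. Its length is at most $h_y-1$. Since $t_x$ has degree one, \eqref{eq:right} is a linear resolution of $\Delta^\circ(x)$. So $\Gamma$ is standard Koszul.

The graded form of \eqref{eq:rad} is the exact sequence
\[
0\longrightarrow\Delta(y^+)\sh{1}\longrightarrow\Delta(y)\longrightarrow L(y)\longrightarrow0 .
\]
Lift its first map to the resolutions just constructed, and take the mapping cone. We obtain a projective resolution of $L(y)$. Its $q$th term is the direct sum of the $q$th term for $\Delta(y)$ and the $(q-1)$th term for $\Delta(y^+)\sh{1}$. Both are generated in degree $q$, and both vanish for $q>m$.
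\end{proof}

\section{Tilting modules and the Ringel dual}
\label{sec:tilting}

By \cite[Section 5]{Conde}, the indecomposable tilting modules over an ultra strongly quasihereditary algebra form chains of submodules of the injective modules in (A2). We make these chains explicit for $\Gamma$, and compare them with the injective $B$-modules.

Let $x\in X$, and let $u$ be the element of height $m$ in the column of $x$. The class $\tau$ of $1$ in $\Gamma_{ux}$ has degree $s=j_u-j_x$. Define
\[
E(x)=(e_u\Gamma/\tau t_x\Gamma)\sh{-s},\qquad T(x)=DE(x).
\]
Using \eqref{eq:top} and the formula for $\alpha(x^-,y)$ in the proof of Lemma \ref{lem:right}, we find
\begin{equation}
\label{eq:E}
E(x)e_y=\bigoplus_{\gamma(d_x,d_y)\le w\le j_y-j_x}A_w .
\end{equation}

Let $\mathfrak{n}$ be the ideal of $\Gamma$ on which $\nu>0$. Then $\Gamma/\mathfrak{n}=B$, and $\mathfrak{n}=\sum_yt_y\Gamma$ by Lemma \ref{lem:borel}. For a graded $\Gamma$-module $M$, consider the graded $B$-module
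\[
\overline{M}=M/\mathfrak{n}M,\qquad e_y\overline{M}=e_yM/t_ye_{y^-}M .
\]
We have $\overline{\Delta(y)}=\Gamma_0e_y$. By \eqref{eq:right}, we also have $\Delta^\circ(x)=e_xB$. So the costandard $\Gamma$-modules are the indecomposable injective $B$-modules, with socle in degree $0$.

\begin{lem}
\label{lem:tilting}
The module $T(x)$ is the direct sum of the graded tilting modules $T(i,x)$. There is an exact sequence
\begin{equation}
\label{eq:tilt}
0\longrightarrow T(x^+)\sh{1}\longrightarrow T(x)\longrightarrow\nabla(x)\longrightarrow0,
\end{equation}
and it induces an isomorphism $\overline{T(x)}\cong\nabla(x)$.
\end{lem}

\begin{proof}
Left multiplication by $\tau$ embeds $e_x\Gamma$ in $e_u\Gamma$. It induces an embedding of $\Delta^\circ(x)$ in $E(x)$, with cokernel $E(x^+)\sh{-1}$. Dualising gives \eqref{eq:tilt}. By induction, $T(x)\in\F(\nabla)$.

Right multiplication by $t_y$, as a map $E(x)e_y\to E(x)e_{y^-}$, forgets the summand of \eqref{eq:E} with $w=j_y-j_x$ and is the identity on the others. It is surjective, so $T(x)\in\F(\Delta)$ by Corollary \ref{cor:crit}. Its kernel is $\Delta^\circ(x)e_y$, so $\overline{T(x)}=D\Delta^\circ(x)=\nabla(x)$.

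The idempotents $\varepsilon_i$ split $T(x)$, and the sequence \eqref{eq:tilt}, into $n$ summands. The $i$th summand of $T(x)$ is a submodule of $Q(i,u)$, hence is indecomposable. Its costandard factors are $\nabla(i,x)$, unshifted, and modules with smaller labels. It is therefore $T(i,x)$.
\end{proof}

\begin{lem}
\label{lem:mono}
Let $f:M\to M'$ be a morphism of graded modules in $\F(\Delta)$ such that $\overline{f}$ is injective. Then $f$ is injective, $\Coker f\in\F(\Delta)$, and $\overline{\Coker f}=\Coker\overline{f}$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:crit}, the sequences
\[
0\longrightarrow e_{y^-}M\xrightarrow{\ t_y\ }e_yM\longrightarrow e_y\overline{M}\longrightarrow0
\]
are exact, and so are those for $M'$. The snake lemma and induction on $j_y$ show that $f$ is injective on every $e_yM$. With $C=\Coker f$, the snake lemma also gives exact sequences
\[
0\longrightarrow e_{y^-}C\xrightarrow{\ t_y\ }e_yC\longrightarrow e_y\Coker\overline{f}\longrightarrow0 .
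\]
The remaining assertions follow from these and Corollary \ref{cor:crit}.
\end{proof}

\begin{thm}
\label{thm:balanced}
In the graded case, $\Gamma$ is balanced.
\end{thm}

\begin{proof}
The summands of \eqref{eq:tilt} are the required resolutions of the costandard modules.

Fix $\lambda\in\Lambda$. By Proposition \ref{prop:B}, the algebra $B$ is Koszul and has finite global dimension, and so the same holds for $B\op$. Hence the simple $B$-module $\overline{\Delta(\lambda)}$ has a finite graded injective coresolution $Y^0\to Y^1\to\cdots$, in which $Y^q$ is a direct sum of modules $\nabla(\kappa)\sh{-q}$. By Lemma \ref{lem:tilting} there are modules $T^q\in\add T\sh{-q}$ with $\overline{T^q}=Y^q$, such that the kernel of $T^q\to Y^q$ lies in $\F(\nabla)$.

Put $M^0=\Delta(\lambda)$. Suppose that $M^q\in\F(\Delta)$ has been constructed, and that $\overline{M^q}$ is the kernel of $Y^q\to Y^{q+1}$. By \eqref{eq:FDelta}, the composite $M^q\to\overline{M^q}\to Y^q$ lifts to a morphism $f:M^q\to T^q$. Replacing $f$ by its component of degree zero, we may assume that it is graded. Since $\overline{f}$ is injective, Lemma \ref{lem:mono} gives an exact sequence
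\[
0\longrightarrow M^q\longrightarrow T^q\longrightarrow M^{q+1}\longrightarrow0,
\]
in which $M^{q+1}\in\F(\Delta)$ and $\overline{M^{q+1}}$ is the kernel of $Y^{q+1}\to Y^{q+2}$. For large $q$ we have $\overline{M^q}=0$, and then $M^q=0$ because $\mathfrak{n}$ is nilpotent. Splicing these sequences gives the required coresolution of $\Delta(\lambda)$.
\end{proof}

\begin{cor}
\label{cor:corner}
For a basic algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ admits a positive grading;
\item $A\cong\xi C\xi$ for an idempotent $\xi$ in a Koszul algebra $C$;
\item $A\cong\xi C\xi$ for an idempotent $\xi$ in an ultra strongly quasihereditary algebra $C$ which is Koszul, standard Koszul and balanced.
\end{enumerate}
\end{cor}

\begin{proof}
Theorems \ref{thm:usq}, \ref{thm:koszul} and \ref{thm:balanced} show that (1) implies (3), and clearly (3) implies (2). In the situation of (2), the idempotent $\xi$ is conjugate to its component $\xi_0$ of degree zero, since the two agree modulo the radical. So $A$ is isomorphic to the positively graded algebra $\xi_0C\xi_0$.
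\end{proof}

\begin{rem}
Let $K$ be algebraically closed. Mazorchuk \cite{Maz} proved that the Ringel dual and the Koszul dual of a balanced algebra are again balanced and Koszul, and that the two dualities commute on such algebras. By Theorem \ref{thm:balanced}, this applies to $\Gamma_A$ for every positively graded $A$.
\end{rem}

\section{The Kazhdan--Lusztig theory}
\label{sec:KL}

We return to an arbitrary algebra $A$, filtered as in Subsection \ref{subsec:def}. By Lemma \ref{lem:gr} and Theorem \ref{thm:koszul}, the algebra $\gr\Gamma$ is Koszul, and so it is generated in degrees $0$ and $1$. This means that $F^q=(F^1)^q+F^{q+1}$ for all $q$. Since the chain is finite,
\[
F^q=\Rad^q\Gamma .
\]
Thus $\gr\Gamma$ is the graded algebra associated with the radical filtration of $\Gamma$.

The next lemma is a familiar principle (compare \cite{GM}). We include the short proof.

\begin{lem}
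\label{lem:lift}
Let $M$ be a $\Gamma$-module with a finite filtration $M=M^0\supseteq M^1\supseteq\cdots$ ending in zero, such that $F^pM^r\subseteq M^{p+r}$. Suppose that $\gr M$ has a linear resolution. Let $P_\bullet$ be the minimal projective resolution of $M$, and filter $P_q$ by the submodules $F^{r-q}P_q$, $r\ge q$. Then the differentials respect the filtrations, and $\gr P_\bullet$ is the linear resolution of $\gr M$. The same holds for right modules.
\end{lem}

\begin{proof}
As $\gr M$ is generated in degree $0$, we have $M^r=F^rM+M^{r+1}$ for all $r$, and hence $M^r=F^rM$. So the projective cover $P_0\to M$ maps $F^rP_0$ onto $M^r$. It follows that $\gr P_0\to\gr M$ is a projective cover, with kernel $\gr\Omega$, where $\Omega$ is the kernel of $P_0\to M$ with the induced filtration. The module $(\gr\Omega)\sh{-1}$ has a linear resolution. We may therefore shift the filtration of $\Omega$ by one and repeat the argument.
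\end{proof}

Define the length function $\ell:\Lambda\to\mathbb{Z}$ by $\ell(i,x)=m-h_x$. Note that $\lambda\lhd\kappa$ if and only if $\ell(\lambda)<\ell(\kappa)$. From now on, $W_{zy}$ denotes the bimodule \eqref{eq:W} formed from $\gr A$.

\begin{thm}
\label{thm:KL}
The algebra $\Gamma$ has a Kazhdan--Lusztig theory with respect to $\ell$. More precisely:
\begin{enumerate}
\item the groups $\Ext^q_\Gamma(\Delta(\lambda),L(\kappa))$ and $\Ext^q_\Gamma(L(\kappa),\nabla(\lambda))$ both vanish unless $q=\ell(\kappa)-\ell(\lambda)$;
\item if $q=h_y-h_z\ge1$, then $\Ext^q_\Gamma(\Delta(y),L(z))\cong\Hom_S(W_{zy},S)$;
\item the Yoneda algebras of $\Gamma$ and $\gr\Gamma$ are isomorphic, and $\gldim\Gamma\le m$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $L(y)$, $\Delta(y)$ and $\Delta^\circ(y)$ the filtrations induced from $\Gamma e_y$ and $e_y\Gamma$. These modules are the quotients by $F^1e_y$, $I^1e_y$ and $t_y\Gamma$, respectively. Each component of each of these submodules is the sum of the images of the $J_w$, over the admissible $w$ with $\mu+\nu>0$, with $\mu>0$, or with $\nu>0$, respectively. The same description holds over $\Gamma_{\gr A}$. So the associated graded modules are the modules $L(y)$, $\Delta(y)$ and $\Delta^\circ(y)$ over $\Gamma_{\gr A}$. By Theorem \ref{thm:koszul}, Lemma \ref{lem:lift} applies to all of them.

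If $M$ is one of these modules and $L$ is semisimple, minimality of the resolutions gives
\[
\Ext^q_\Gamma(M,L)=\Hom_\Gamma(P_q,L)=\Hom_{\gr\Gamma}(\gr P_q,L)=\Ext^q_{\gr\Gamma}(\gr M,L).
\]
For $M=\Delta(y)$, formula \eqref{eq:res} now gives (2) and the first half of (1). The second half of (1) follows by dualising \eqref{eq:right}, since $h_{x^-}=h_x-1$.

For $M=\Gamma/\Rad\Gamma$ we obtain the bound on the global dimension, and an isomorphism of graded vector spaces between the two Yoneda algebras. Yoneda products are computed by lifting cocycles to chain maps $P_{\bullet+q}\to P_\bullet$. Such a chain map preserves the radical filtrations of the terms, and its associated graded map lifts the corresponding cocycle on $\gr P_\bullet$. Hence the isomorphism is multiplicative.
\end{proof}

Taking $J_w=\Rad^wA$, and noting that $X$ has $m(m+1)/2$ elements, we have proved the theorem stated in the introduction.

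\begin{rem}
By Theorem \ref{thm:KL} and \eqref{eq:right}, the extension groups which define the Kazhdan--Lusztig polynomials of $\Gamma_A$ depend only on the $S$-bimodules $\gr_wA$. So all algebras with the same radical layers give rise to the same Kazhdan--Lusztig data, whatever their multiplication. The multiplication is nevertheless retained by $\Gamma_A$, as $A=\xi\Gamma_A\xi$.
\end{rem}

\section{Two examples}
\label{sec:examples}

In this section $A$ carries its radical filtration. We first determine when the passage to $\gr\Gamma_A$ is needed.

\begin{prop}
\label{prop:when}
The algebra $\Gamma_A$ admits a Koszul grading if and only if $A\cong\gr A$.
\end{prop}

\begin{proof}
If $A\cong\gr A$, then the radical filtration of $A$ comes from a grading, and Theorem \ref{thm:koszul} applies. Conversely, a Koszul grading of $\Gamma$ is generated in degrees $0$ and $1$, so it splits the radical filtration. This gives an isomorphism $\Gamma\to\gr\Gamma$ which is the identity modulo the radicals. The image of $\xi$ is then conjugate to $\xi$. Therefore $A=\xi\Gamma\xi\cong\xi(\gr\Gamma)\xi=\gr A$.
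\end{proof}

\begin{ex}
Let $A=K[a,b]/(ab,\,a^2-b^3)$. This algebra has Loewy length $4$ and a simple socle. On the other hand, $\gr A=K[a,b]/(ab,\,a^2,\,b^4)$ has a two-dimensional socle, spanned by $a$ and $b^3$. So $\Gamma_A$ is a quasihereditary algebra with ten simple modules which has a Kazhdan--Lusztig theory, and has the Yoneda algebra of a balanced Koszul algebra, but admits no Koszul grading.
\end{ex}

The second example shows that $\Gamma_A$ cannot be replaced by the full endomorphism algebra of a generator. It rests on the following well-known consequence of the parity rule.

\begin{lem}
\label{lem:bipartite}
If a quasihereditary algebra $C$ has a Kazhdan--Lusztig theory with respect to $\ell$, and $\Ext^1_C(L(\lambda),L(\kappa))\neq0$, then $\ell(\kappa)-\ell(\lambda)$ is odd.
\end{lem}

\begin{proof}
If $\kappa\lhd\lambda$ does not hold, then $\Hom_C(\Rad\Delta(\lambda),L(\kappa))=0$, so the given group embeds in $\Ext^1_C(\Delta(\lambda),L(\kappa))$. If $\kappa\lhd\lambda$, then $\Hom_C(L(\lambda),\nabla(\kappa)/L(\kappa))=0$, so it embeds in $\Ext^1_C(L(\lambda),\nabla(\kappa))$.
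\end{proof}

\begin{ex}
\label{ex:triangle}
Let $A$ be the path algebra of the quiver with arrows $1\to2$, $2\to3$ and $1\to3$. Let $G$ be any generator, and put $C=\End_A(G)\op$. Since $A$ is hereditary, an indecomposable module with a nonzero map to a projective module is itself projective. So the three maps between indecomposable projectives defined by the arrows remain irreducible in $\add G$. The underlying graph of the quiver of $C$ therefore contains a triangle. By Lemma \ref{lem:bipartite}, there is no quasihereditary structure on $C$ with a Kazhdan--Lusztig theory.
\end{ex}

\begin{rem}
One feature of category $\mathcal{O}$ which is absent from our theorem is a duality fixing the simple modules. It cannot be required in general, since it would pass to $A$. We also leave open whether every positively graded algebra has a generator whose endomorphism algebra is Koszul. Example \ref{ex:triangle} does not exclude this, because the quiver of a Koszul algebra need not be bipartite.
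\end{rem}

\end{document}
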